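\documentclass[aps,prl,amssymb,amsmath,twocolumn]{revtex4}
\begin{document}
\title{Area law and return map for transverse bursts in inclined layer convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive transverse bursts of longitudinal rolls from the Boussinesq equations for an inclined layer with stress-free plates and small Prandtl number. The envelope equation maps onto the motion of a curve on a sphere. It follows that a localized patch of rolls can burst exactly when its integrated amplitude exceeds a fixed value, and that the amount lost is independent of the size of the seed. In a long cell, successive bursts obey an explicit chaotic map. The exponential tail of the waiting times and the geometric law for the number of burstlets, previously attributed to a Poisson process, follow without noise and with a calculated rate.
\end{abstract}

\maketitle

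Many driven flows alternate between long calm periods and short violent events \cite{KM}. When an event fills the system, as in Taylor-Couette flow \cite{CM}, a few amplitudes may describe it. Inclined layer convection (ILC) is harder, because its transverse bursts occur in patches where the longitudinal rolls have grown strong \cite{DPB,DWB}. Daniels, Wiener, and Bodenschatz \cite{DWB} resolved these bursts into shorter burstlets. They explained the geometric distribution of the number $N$ of burstlets per interval by postulating a Poisson process with an empirical rate, and they left the local trigger open. Simulations have since reproduced the bursts slightly above the wavy instability \cite{CB} of the rolls, without settling the mechanism \cite{Sub}. Bursting orbits and heteroclinic cycles have been computed in small periodic domains \cite{BC,RS}. To our knowledge, neither a burst criterion nor the burst statistics has been derived from the equations of motion.

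Here we derive both, for stress-free plates and small Prandtl number $\sigma$. We obtain an exact threshold and magnitude for a localized burst, a closed-form map from each burst to the next, and the distribution of $N$. The envelope equation, Eq.~(\ref{main}), comes from a multiple-scale expansion in which one term of relative size at most $0.024$ is dropped. The three results are then proved for that equation. The experiment \cite{DWB} had rigid plates, $\sigma=1.3$, and a much steeper slope, so the comparison with it is qualitative.

Consider a layer of depth $d$ inclined at an angle $\theta$, with $\hat{\bf x}$ across the slope and $\hat{\bf y}$ uphill. We measure length in $d/\pi$, time in $\tau_v/\pi^2$ with $\tau_v=d^2/\nu$, and temperature in $\Delta T/\pi$. The solenoidal velocity ${\bf u}=(u,v,w)$ and the temperature $T$ obey
\begin{align}
{\bf u}_t+{\bf u}\cdot\nabla{\bf u}&=-\nabla\Pi+\nabla^2{\bf u}
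+\frac{R}{\sigma}T(\hat{\bf z}+\hat{\bf y}\tan\theta),\nonumber\\
\sigma(T_t+{\bf u}\cdot\nabla T)&=\nabla^2T
\end{align}
between isothermal plates at $z=0,\pi$. Here $R={\rm Ra}\cos\theta/\pi^4=\frac{27}{4}(1+\epsilon)$. The base state, which has no net flux, is $T=\pi/2-z$ and $v=V(z)$, with
\begin{equation}
V=2b\sum_{j\ {\rm odd}}\frac{\cos jz}{j^4},\qquad
b=\frac{2R\tan\theta}{\pi\sigma}.
\end{equation}
We let $\sigma\to0$ at fixed $0<b\le1$. Writing $T=\pi/2-z+\sigma\vartheta$, we then have $\nabla^2\vartheta=-w$ and a buoyancy force $R\vartheta\hat{\bf z}$.

Longitudinal rolls are the first instability throughout this range. To see this, set $\epsilon=0$ and take a mode with growth rate $\lambda$, wavenumber $k$, and uphill wavenumber $p\ne0$. If $w=0$, viscosity damps it. Otherwise the coefficients $\omega_n$ of $(k^2-\partial_z^2)w$ in the basis $\sin nz$ satisfy
\begin{equation}
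\lambda\omega=-\Lambda\omega-ipM\omega,\qquad M=V+V''K^{-1}.
\end{equation}
The matrices $K$ and $\Lambda$ are diagonal, with $K_n=n^2+k^2$ and $\Lambda_n=K_n-Rk^2/K_n^2$. Thus $\Lambda_1\ge0$, with equality only at $k^2=1/2$, while $\Lambda_2\ge k^2+3.5$ and $\Lambda_3\ge k^2+8.8$. The matrix $M$ couples even $n$ to odd $n$, and on the modes $n\ge2$ its norm is at most $\max|V|+\max|V''|/4<2.65$. Its first column $c$ has the entries
\begin{equation}
c_n=\frac{4bn}{(n^2-1)^2}\left[\frac{2(n^2+1)}{(n^2-1)^2}-\frac1{K_1}\right],
\quad n\ {\rm even},
\end{equation}
and its first row $l$ is the same with $K_n$ in place of $K_1$. Hence $c_2\ge8b/81$ and $l_2\ge0.76b$, and the remaining entries have norms below $0.075b$ and $0.012b$, respectively. Also $|l|,|c|<b$ and $|l||c|\le1.26\,l_2c_2$.

Suppose that ${\rm Re}\,\lambda\ge0$. Since $p^2\,2.65^2/\Lambda_2\Lambda_3<0.31$, a Neumann series eliminates the modes $n\ge2$ and gives
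\begin{equation}
\lambda+\Lambda_1+p^2\Xi=0,\qquad
\Xi=\sum_n\frac{l_nc_n}{\lambda+\Lambda_n}+E,
\label{disp}
\end{equation}
with $|E|\le0.45\,|l||c|/\Lambda_2$. It follows that $|\lambda|/\Lambda_2\le1.45k^2/\Lambda_2^2<0.11$. Therefore
\[
{\rm Re}\,\Xi\ge(0.9-0.012-0.45\times1.26)\,l_2c_2/\Lambda_2>0,
\]
which contradicts Eq.~(\ref{disp}).

We now take the flow to have period $2\pi/q$ in $x$, with $q^2=1/2$, and write $w\simeq A(y,t)e^{iqx}\sin z+{\rm c.c.}$ The only other slow field is the drift $U(y,t)$, the average of $u$ over $x$ and $z$. We count $\partial_y$ and $A$ as first order, and $\partial_t$, $U$, and $\epsilon$ as second order. The symmetries are translation, Galilean boosts in $x$, the reflection $x\to-x$, and $(y,z)\to(-y,\pi-z)$. At leading order they allow only
\begin{align}
A_t&=\tfrac32\epsilon A+DA_{yy}-\tfrac12\sigma^2|A|^2A-iqUA,\label{A}\\
U_t&=\eta U_{yy}+(\Gamma/q)\,\partial_y{\rm Im}(A^*A_y).\label{U}
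\end{align}
Siggia and Zippelius introduced such a coupling for horizontal layers \cite{SZ}. The growth and cubic terms are those of the horizontal problem, because for $y$-independent flow $v$ does not act on $(u,w,T)$. There the mean correction $\vartheta=-\frac13\sigma|A|^2\sin2z$ replaces $\epsilon$ by $\epsilon-\frac13\sigma^2|A|^2$. At $k^2=q^2+p^2$ we have $\Lambda_1=O(p^4)$, so Eq.~(\ref{disp}) gives
\begin{equation}
D=\sum_n l_nc_n/\Lambda_n=0.0720\,b^2 .
\end{equation}

To find $\eta$ and $\Gamma$, let an overbar denote the $x$ average, brackets the $z$ average, and primes on $u,v,w$ the deviations from the $x$ average. With $\tilde u=\bar u-U$, the $x$ momentum balance is, to leading order,
\begin{align*}
U_t&=U_{yy}-\partial_y\langle V\tilde u+\overline{u'v'}\rangle,\\
\tilde u_{zz}&=VU_y+\partial_z\overline{u'w'} .
\end{align*}
Put $\Psi=\int_0^zV\,dz$ and integrate $\langle V\tilde u\rangle$ by parts. This gives $\eta=1+\langle\Psi^2\rangle=1+2.000\,b^2$ and leaves the flux ${\cal F}=\langle\overline{u'v'}-\Psi\overline{u'w'}\rangle$.

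By symmetry ${\cal F}\propto{\rm Im}(A^*A_y)$, so it suffices to take $A=e^{ipy}$ to first order in $p$. The profile of $w$ is then $\sin z+ipw_1$. The in-plane velocity is $(i/q)\partial_zw$ along the wavevector and $v_0+ipv_1$ along the roll axis, where
\begin{align*}
w_1&=-\textstyle\sum_n(K_1c_n/K_n\Lambda_n)\sin nz,\\
(q^2-\partial_z^2)v_0&=-V'\sin z,\\
(q^2-\partial_z^2)v_1&=-Vv_0-V'w_1 ,
\end{align*}
with $v_0'=v_1'=0$ on the plates. The first two lines give
\begin{align*}
w_1/b&=-0.0304\sin2z+0.0002\sin4z+\cdots,\\
v_0/b&=2-0.2140\cos2z-0.0018\cos4z+\cdots .
\end{align*}
Of $v_1$ we need only $\langle v_1\cos z\rangle=-\frac23\langle(Vv_0+V'w_1)\cos z\rangle$. Rotating back to the $(x,y)$ axes, we obtain ${\cal F}=(2p/q)(1-Cb^2)$ with
\begin{align}
Cb^2={}&\langle v_0^2\rangle-\langle v_1\cos z\rangle+\langle v_0w_1'\rangle\nonumber\\
&-\langle\Psi(v_0\sin z+w_1'\sin z-w_1\cos z)\rangle\nonumber\\
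={}&(4.0229+1.2716+0.0065-2.1521)\,b^2 .
\end{align}
Hence $\Gamma=2(3.149\,b^2-1)$. In a horizontal layer $\Gamma<0$, and the drift straightens a bent roll. Once $b>0.564$, that is $\tan\theta>0.132\,\sigma$, the uphill streaks $v_0$ reverse the sign and the drift amplifies the bend. We assume this from now on.

Choose a length $\ell$ and measure $y$, $t$, $A$, and $qU$ in units of $\ell$, $\ell^2/D$, $(\eta D/\Gamma)^{1/2}/\ell$, and $D/\ell^2$. The left side of Eq.~(\ref{U}) acquires the factor $D/\eta\le0.024$, and this is the term we drop. With no stress at the ends of the layer,
\begin{align}
A_t&=A_{yy}-iUA+(\mu-\gamma|A|^2)A,\nonumber\\
U_y&=-{\rm Im}(A^*A_y),
\label{main}
\end{align}
where $\mu=3\epsilon\ell^2/2D$ and $\gamma=\sigma^2\eta/2\Gamma\ll1$. In terms of $A=\rho e^{i\phi}$ and the tilt $\kappa=\phi_y$,
\begin{align}
\rho_t&=\rho_{yy}-\kappa^2\rho+(\mu-\gamma\rho^2)\rho,\label{rho}\\
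\kappa_t&=\kappa_{yy}+(2\kappa\rho_y/\rho)_y+\rho^2\kappa.\label{kap}
\end{align}

On rolls of amplitude $a$, a modulation $\kappa=m\sin py$ grows at the rate $a^2-p^2$. It carries sidebands at $(q,\pm p)$ of size $am$ and a drift at $(0,p)$ of size $a^2m$. These are the three wavevectors of Ref.~\cite{DWB}, and the third amplitude is the product of the other two, as observed there. (In the present theory the third is a velocity, whereas the experiment imaged temperature.) Moreover, $\rho_t\le\rho_{yy}+\mu\rho$ holds even across zeros of $A$, by Kato's inequality. A burst is therefore confined under the envelope that the patch would have had by linear growth and diffusion alone.

To follow a single burst we neglect regrowth and set $\mu=\gamma=0$. Define an orthonormal frame $({\bf n},{\rm Re}\,{\bf e},{\rm Im}\,{\bf e})$ by
\begin{align*}
{\bf n}_y&={\rm Re}(A^*{\bf e}),&{\bf e}_y&=-A{\bf n},\\
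{\bf n}_t&={\rm Re}(A_y^*{\bf e}),&{\bf e}_t&=-A_y{\bf n}-iU{\bf e}.
\end{align*}
Cross-differentiation gives
\[
{\bf e}_{yt}-{\bf e}_{ty}=(A_{yy}-iUA-A_t){\bf n}+i[U_y+{\rm Im}(A^*A_y)]{\bf e},
\]
so these equations are compatible precisely when Eq.~(\ref{main}) holds. They imply
\begin{equation}
{\bf n}_t={\bf n}_{yy}+\rho^2{\bf n},\qquad|{\bf n}_y|=\rho .
\label{hm}
\end{equation}
This is the harmonic map heat flow, the relaxation of an elastic band on the unit sphere. The transformation is of Hasimoto type and is known for damped spin chains \cite{Has}, as are the self-similar solutions of Eq.~(\ref{hm}) \cite{GL}. We have not seen it applied to convection. Straight rolls correspond to an arc of a great circle, and the area $S=\int|A|\,dy$ under the envelope is the length of the band.

Consider either an infinite layer with a smooth initial patch of compact support, or a cell $0<y<\pi$ with reflecting ends, $A_y=0$. In both cases ${\bf n}_t=0$ at the ends. The spherical distance $s\in[0,\pi]$ between the ends of the band is thus conserved. We then have the following area law. \emph{The area $S$ is nonincreasing and tends to one of the values $2\pi n\pm s$, with $n$ an integer. If the band initially lies in an open hemisphere, then $S\to s$.}

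For the proof, note that $\rho$ is a subsolution of the heat equation, so $S$ decreases to a limit $S_\infty$. On the line, $\rho\le{\rm const}\,t^{-1/2}e^{-y^2/8t}$ for $t\ge1$. By parabolic regularity, the rescaled solutions ${\bf n}(Yy,Y^2t)$ converge along a sequence $Y\to\infty$. The Gaussian bound ensures that the limit has the same ends and the constant length $S_\infty$. Its $\rho$ is a subsolution with constant integral, and so solves the heat equation. Either $\rho\equiv0$, or $\rho>0$ and Eq.~(\ref{rho}) forces $\kappa=0$. The limit is therefore a great-circle arc joining the ends, of length $2\pi n\pm s$.

In the cell we use time translations in place of rescalings. The limit exists for all times and is bounded, so its $\rho$ is also uniform. Finally, for any fixed vector ${\bf N}$ the height $h={\bf n}\cdot{\bf N}$ obeys
\begin{equation}
h_t=h_{yy}+\rho^2h,
\label{h}
\end{equation}
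so a positive lower bound on $h$ is preserved. An arc in an open hemisphere is the shortest one, which completes the proof.

Now take a patch of straight rolls whose area $S_0$ is not a multiple of $\pi$. If $S_0<\pi$, then $s=S_0$. Both $s$ and $S$ depend continuously on $A$ in $L^1$, and $s\le S(t)\le S(0)$, so a weak perturbation causes only a weak loss. If $S_0>\pi$, lift the interior of the arc slightly to one side of its great circle. Tilting the pole of that circle slightly toward the midpoint of the short arc between the ends then puts the whole band in an open hemisphere. Such perturbations can be arbitrarily small, and the hemisphere condition is open. The band slips over the sphere, and
\begin{equation}
S_0\ \longrightarrow\ {\rm dist}(S_0,2\pi\mathbb Z),
\label{area}
\end{equation}
up to an error that vanishes with the seed. For $\pi<S_0<2\pi$ the loss is $2(S_0-\pi)$.

In physical units, a patch with peak normal velocity $W(y)$ can thus burst exactly when
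\begin{equation}
\int W\,dy>2\pi\nu\sqrt{\eta D/\Gamma}.
\end{equation}
The right side is $1.41\nu$ at $b=1$. The criterion does not involve the shape of the patch, and it ties the length of a burst to the local strength of the rolls.

We turn to recurrence, in a reflecting cell of length $L=\ell d$. Uniform rolls saturate at $a^2=r=\mu/\gamma$ and are unstable for $a>1$. Hence $r=\epsilon/\epsilon_w$, where $\epsilon_w=\sigma^2\eta D/3\Gamma\ell^2$ is the wavy threshold. At fixed $r>1$, small $\sigma$ means small $\mu$. The function
\[
H(a)=a(r-a^2)^{(r-1)/2}
\]
has its only maximum at $a=1$. For $0<a<1$, let $\Phi(a)\in(1,\sqrt r)$ be the second solution of $H(\Phi)=H(a)$, and define
\begin{equation}
f(a)={\rm dist}(\Phi(a),2\mathbb Z),\qquad
\tau(a)=\tau_*\ln\frac{\Phi(a)}a .
\label{map}
\end{equation}
Here $\tau_*=1/(\mu-\gamma)$, or in physical units
\begin{equation}
\tau_*=\frac{2\tau_v}{3\pi^2(\epsilon-\epsilon_w)} .
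\label{taustar}
\end{equation}

\emph{Let $a_0\in(0,1)$ and $a_{i+1}=f(a_i)$, and suppose that none of $\Phi(a_0),\dots,\Phi(a_{n-1})$ is an integer. Start from $A=a_0e^{i\delta\cos y}$, and let $\mu\to0$ and then $\delta\to0$. For $i=0,\dots,n-1$, the rolls grow quietly from $a_i$ to $\Phi(a_i)$ in a time $\tau(a_i)[1+o(1)]$, and a burst then takes them to $a_{i+1}$. The duration of each burst stays bounded as $\mu\to0$.}

The quiet phase is a delayed loss of stability \cite{Nei}, and maps of this general kind have been built for low-order convection models \cite{FM,HP}. The new step is that the area law solves the fast phase of the partial differential equation exactly.

To prove the statement, let $a(t)$ be the mean of $\rho$, and write $\kappa=m(t)(\sin y+\xi)$ with $\xi$ orthogonal to $\sin y$. Call a state quiet if $0<|m|\le\delta$ and if $\rho-a$ and $\xi$ are $O(\delta)$ together with their derivatives. For such a state, Eq.~(\ref{kap}) reads $\kappa_t=\kappa_{yy}+a^2\kappa+O(\delta)(|\kappa|+|\kappa_y|)$. The term $a^2\kappa$ acts equally on all sine modes, and a gap of $3$ separates the first mode from the others. Hence $\xi$ remains $O(\delta)$. Likewise $\rho-a$ decays at a rate of at least $1-O(\mu)$ and is forced only at $O(m^2)$. The state therefore stays quiet until $|m|$ grows to $\delta$, and meanwhile
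\begin{align}
\dot a&=\mu a(1-a^2/r)+O(m^2+\mu\delta^2),\nonumber\\
\dot m/m&=a^2-1+O(\delta).
\label{slow}
\end{align}

Away from $a=1$, $|m|$ decays or grows at a finite rate, and near $a=1$ it is exponentially small in $1/\mu$. Thus $\int m^2dt=O(\delta^2)$, and the error terms have an $O(\delta)$ effect over a time $O(1/\mu)$. Without them, Eq.~(\ref{slow}) conserves $H(a)|m|^\mu$. If $|m|$ at entry is bounded below independently of $\mu$, the exit consequently occurs at $a=\Phi(a_i)+O(\delta)$. Integrating $\dot a/a=\mu-\gamma-\gamma\dot m/m$ gives the time $\tau(a_i)$.

At the exit, let ${\bf N}$ be a pole of the great circle through the ends of the band, and let ${\bf b}={\bf n}\times{\bf n}_y/\rho$. Projecting the identity ${\bf n}_{yy}+\rho^2{\bf n}=(\rho_y/\rho){\bf n}_y+\rho\kappa{\bf b}$ on ${\bf N}$ gives
\begin{equation}
h_{yy}+\rho^2h-(\rho_y/\rho)h_y=\rho\kappa\,{\bf b}\cdot{\bf N},
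\label{hk}
\end{equation}
with $h=0$ at both ends. Because $a$ is not an integer, ${\bf N}$ is well defined, ${\bf b}\cdot{\bf N}=\pm1+O(\delta)$, and $\partial_y^2+a^2$ is invertible. Hence $h=\pm am\sin y/(a^2-1)+O(\delta^2)$ in $C^1$. The height has one sign, so the band lies in an open hemisphere as before. The exit states are precompact. Along a subsequence of any sequence $\mu\to0$, the solutions thus converge on bounded time intervals to one with $\mu=\gamma=0$. By the area law, this solution tends to uniform rolls with $a=s/\pi=a_{i+1}+O(\delta)$.

It remains to show that this solution becomes quiet again. The height keeps its sign under Eq.~(\ref{h}), in which $\rho^2\to a^2$ uniformly. Comparison with the constant potentials $a^2\pm o(1)$ gives $|h|/\max|h|\to\sin y$, and parabolic estimates extend this to derivatives. Equation~(\ref{hk}) then yields $\kappa/\max|h|\to\pm(a^2-1)a^{-1}\sin y$, with $0<a<1$. The state is therefore quiet after a finite time, with $m\neq0$ in the limit $\mu\to0$. Induction on $i$ finishes the proof.

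The map has a sharp transition at $\epsilon=5\epsilon_w$. Expanding $H$ about its maximum gives
\[
f(1-x)=1-x-\frac{r-5}{3(r-1)}x^2+O(x^3),
\]
so weak bursts die out for $r<5$. For $r\ge5$, by contrast, $|\Phi'|>1$ everywhere. To show this, put $\psi=-\ln H$, which is convex with $\psi'=r(a^2-1)/[a(r-a^2)]$. For $\chi>0$, choose $a<1<B$ with $\psi'(B)=-\psi'(a)=\chi$. Clearing denominators and dividing by $a+B$, we find with $P=aB$ that
\begin{align*}
(B-a)^2&=(1-P)(r-P),\\
(B+a)^2&=P^2-(r-3)P+r .
\end{align*}
As $\chi$ increases, so does $B-a$, and hence $P$ decreases from $1$. For $r\ge5$, $B+a$ then increases. Therefore $d[\psi(B)-\psi(a)]/d\chi=\chi\,d(B+a)/d\chi>0$. This gives $\psi(B)>\psi(a)$, so $\Phi(a)<B$ and $|\Phi'(a)|=\chi/\psi'(\Phi)>1$.

We now restrict to $5\le r<9$, where $f=|2-\Phi|$ is V-shaped. It falls from $f(0)=\sqrt r-2$ to zero at a point $a_c$, beyond which $f(a)<a$. Every orbit in $[0,1)$ thus enters $I=[0,\sqrt r-2]$ and stays there. On $I$ we have $\inf|f'|>1$, so the bursts are chaotic. Near zero $\sqrt r-\Phi\propto a^{2/(r-1)}$, so $|f'|\to\infty$ there, and $1/|f'|$ has bounded variation.

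For piecewise monotone maps with $\inf|f'|>1$ and $1/|f'|$ of bounded variation, Rychlik \cite{Ry} proved the following. There are finitely many ergodic invariant densities, of bounded variation and with disjoint supports, and they govern almost every orbit. Each splits into finitely many cyclically permuted components. On each component, the corresponding power of the transfer operator converges exponentially in variation norm.

Any such density is bounded below on some interval. The images of this interval grow until one has $a_c$ in its interior, and the derivative along the way is finite. The density is therefore bounded below near $a_c$, and hence near $0$. It follows that there is only one, which we call $g$, and that $g(0^+)>0$. Let ${\cal P}$ be the associated probability.

A long wait follows a burst that has almost erased the rolls. By Eq.~(\ref{map}), $\tau>t$ precisely when $a$ lies below a value asymptotic to $\sqrt r\,e^{-t/\tau_*}$. Hence
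\begin{equation}
{\cal P}(\tau>t)\sim\sqrt r\,g(0^+)\,e^{-t/\tau_*},\qquad t\to\infty .
\label{tail}
\end{equation}
Following Ref.~\cite{DWB}, regard each event as a burstlet, and let a bursting interval end when a wait exceeds a cutoff $\tau_d$. The excess of such a wait over $\tau_d$ is asymptotically exponential, with mean $\tau_*\propto1/(\epsilon-\epsilon_w)$. This resembles the $1/\epsilon$ quiescent time of Taylor-Couette flow \cite{CM}. There, however, every cycle is alike, whereas here the depth of the collapse varies chaotically.

The number $N$ of burstlets is the return time to the interval $J=\{a:\tau(a)>\tau_d\}$. Put $Q={\cal P}(J)$. Kac's lemma gives $\langle N\rangle=1/Q$. \emph{As $\tau_d/\tau_*\to\infty$,}
\begin{align}
&\sup_n\left|{\cal P}(N>n\,|\,J)-\left(1-\frac1{\langle N\rangle}\right)^{n}\right|\to0,\label{geo}\\
&\langle N\rangle\sim\frac{e^{\tau_d/\tau_*}}{\sqrt r\,g(0^+)} .\label{meanN}
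\end{align}

Equation~(\ref{meanN}) is Eq.~(\ref{tail}). For Eq.~(\ref{geo}) we use the method of Ref.~\cite{HSV}. Suppose first that there is a single cyclic component. Exponential convergence gives, for any measurable set $Z$,
\[
|{\cal P}(f^n(a)\in Z\,|\,J)-{\cal P}(Z)|\le C_1\zeta^n|Z|/Q,\qquad\zeta<1,
\]
where $|Z|$ is its length. Extend $N$ to all $a$ as the first time $n\ge1$ with $f^n(a)\in J$. Let $G_n={\cal P}(N>n)$ and $G_n^J={\cal P}(N>n\,|\,J)$. Discarding the first $n_0=\lceil2\ln Q/\ln\zeta\rceil$ steps shows that
\[
\Delta\equiv\sup_n|G_n-G_n^J|\le(n_0+C_1)Q+\sum_{n=1}^{n_0}{\cal P}(f^n(a)\in J\,|\,J).
\]

Since $|J|=O(Q)$, the $n$th term of the sum is at most $Q+C_2\zeta^n$. For fixed $n$ it also tends to zero, because $f^n$ has at most $2^n$ monotone pieces and $\inf_J|f'|\to\infty$. Thus $\Delta\to0$. Stationarity gives $G_n-G_{n+1}=QG_n^J$, and induction then gives $|G_n-(1-Q)^n|\le\Delta$. This proves Eq.~(\ref{geo}). If there are $j>1$ cyclic components, a small $J$ lies in one of them. The same argument for $f^j$ gives $G^J_{jn}=(1-jQ)^n+o(1)$, which is the same law.

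Equation~(\ref{geo}) is the geometric distribution of Ref.~\cite{DWB}, and Eq.~(\ref{meanN}) has the exponential form proposed there. The Poisson assumption is no longer needed, and Eq.~(\ref{taustar}) replaces the empirical rate. For a large cutoff, raising $\epsilon$ increases the number of burstlets and shortens the quiescent periods, in line with the measured trends. The two mechanisms can be told apart. Poisson waits are independent, whereas here each wait determines the next. In addition, Eq.~(\ref{map}) predicts that a wait equals $\tau_*/2$ times the logarithm of the factor by which the roll power grows during it.

In this limit of ILC, a transverse burst is the slipping of an overstretched band off a sphere. That picture fixes the threshold and the loss for a localized patch, and in a finite cell it gives the whole sequence of bursts. We have not proved recurrence on the infinite line or given error bounds for the envelope expansion. The statistics are those of the limiting map, and noise will modify them by setting a floor on $m$, as it does in low-order models \cite{HP}. Localization across the slope and the measured wavenumber of the bursts lie outside the present theory. Both probably require rigid plates, whose friction on the drift breaks the exact conservation of $s$.

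\end{document}
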